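# Approximating the Fréchet distance in metric spaces: superlinear lower bounds for every constant factor, and a better trade-off

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider two $n$-vertex curves in a metric space accessed by distance queries. We prove unconditionally that, for every constant $\alpha$, approximating their Fréchet distance within factor $\alpha$ requires $n^{1+\Omega(1/\alpha^2)}$ queries. Hence no constant factor is achievable in time $n^{1+o(1)}$ in this model. For $\alpha<5$ we prove the bound $\Omega(n^{4/3})$. Conversely, we approximate the discrete Fréchet distance in any metric space in deterministic time $O(n^{1+\varepsilon})$ within factor $\exp\exp O(\log^2(2/\varepsilon))$. The best previous factor, even in the plane, was $\exp\exp O(\varepsilon^{-1}\log(2/\varepsilon))$.

## 1. Introduction

### Previous work

The continuous and discrete Fréchet distances can be computed in roughly quadratic time [AG95, EM94]. They can be $(1+\eta)$-approximated in near-linear time if both curves are $c$-packed [DHW12], or even if just one is [CHHO25]. What is possible for arbitrary curves?

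- Cheng, Huang and Zhang [CHZ25] gave the first constant factor, $7+\eta$, in strongly subquadratic time. Liu and Wang [LW26] obtained $5+\eta$.
- Van der Horst and Ophelders [HO26] obtained $3+\eta$ in time $\tilde O(n^{5/3})$. Their decision algorithm works in general metric spaces with oracle access.
- Huang, Wang and Zhang [HWZ26] obtained time $O(n^{1+\varepsilon})$ in fixed dimension, with factor $\exp\exp O(\varepsilon^{-1}\log(2/\varepsilon))$. Independently, Katz [Kat26] obtained factor $2^{O(1/\varepsilon)}$ in time $\tilde O(n^{3/2+\varepsilon})$ for the discrete distance.

The known lower bounds stop below factor 3 [Bri14, BOS19]. They are conditional on the Orthogonal Vectors hypothesis or on SETH, and a refutation of ETH, hence of SETH, has been announced [OAI26]. To my knowledge, no superlinear lower bound was known for any factor of 3 or more, even in general metric spaces.

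### Model and results

For the discrete distance, a *query* returns the distance between any two input vertices. For the continuous distance, the curves are polygonal curves in a normed space, and a query names any two edges and returns all distances between their points. Such a query subsumes the free-space oracle of [HO26]. An $\alpha$-approximation of $D$ is a value in $[D,\alpha D]$. Randomized algorithms must succeed with probability $2/3$.

**Theorem 1.** *There is an absolute constant $c>0$ such that, for all $\alpha\ge1$ and $n\ge 2^{1601\alpha^2}$, every randomized $\alpha$-approximation algorithm for the discrete or continuous Fréchet distance needs at least*
$$c\,\alpha^{-2}\,n^{1+1/(800\alpha^2)}$$
*queries.*

In particular, $n\operatorname{polylog}n$ queries force $\alpha=\Omega(\sqrt{\log n/\log\log n})$.

**Theorem 2.** *For every fixed $\alpha<5$, such an algorithm needs $\Omega(n^{4/3})$ queries.*

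**Theorem 3.** *For every fixed $\varepsilon\in(0,1]$, a deterministic algorithm approximates the discrete Fréchet distance in any metric space within factor $\exp\exp O(\log^2(2/\varepsilon))$, using $O(n^{1+\varepsilon})$ time and queries.*

Thus, for the discrete distance in metric spaces, the optimal exponent tends to 1 as $\alpha\to\infty$ but exceeds 1 for every $\alpha$. For factors slightly above 3 it lies between $4/3$ and $5/3$.

**Scope.** Theorems 1 and 2 do not constrain algorithms that exploit coordinates in fixed dimension. They show that an almost-linear constant-factor algorithm would have to use more than distances, convexity and the triangle inequality. Theorem 3 applies in particular to $\mathbb R^d$, but we prove it only for the discrete distance.

## 2. Preliminaries

A *curve* $X$ is a sequence of $|X|$ points. The *rectangle* $X\times Y$ has a cell $(i,j)$ for each pair of indices, and its rows correspond to $X$. A *path* takes steps $(1,0)$, $(0,1)$ or $(1,1)$. Its *cost* is the maximum of $d(X_i,Y_j)$ over its cells, and a *$\theta$-path* has cost at most $\theta$.

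A *coupling* is a path from $(1,1)$ to $(|X|,|Y|)$. The discrete Fréchet distance $d_{dF}(X,Y)$ is the least cost of a coupling. Couplings of $X$ with $Y$ and of $Y$ with $Z$ compose in linear time to a coupling of $X$ with $Z$, whose cost is at most the sum of the two costs.

We construct hard instances in finite metric spaces $M$ and transfer them to polygonal curves by the standard Arens–Eells embedding. Give the zero-sum vectors $v\in\mathbb R^M$ the norm
$$\|v\|=\max\Big\{\sum_x v(x)\varphi(x):\varphi\text{ is 1-Lipschitz}\Big\}.$$
The map $x\mapsto e_x-e_{x_0}$ is an isometry. Lipschitz functions extend from subsets, so $\|v\|$ depends only on distances within the support of $v$. Hence six distance queries simulate an edge query.

If all edges have length at most $\lambda$, the continuous distance $d_F$ satisfies [EM94]
$$d_{dF}-\lambda\le d_F\le d_{dF}.\tag{1}$$

## 3. Proof of Theorem 1

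We create $K$ candidate matchings and hide a short break in each, except possibly one. The triangle inequality forces alternating compositions of the candidates to be fairly cheap too, so we must block those as well.

If two compositions coincide or cross, a coupling can switch between them and evade the breaks. We therefore need increasing maps whose short reduced words have pairwise disjoint graphs. Translations fail because they commute. We use free Möbius maps near the identity, a device also used in the monotone expanders of Bourgain and Yehudayoff [BY13].

### 3.1 Maps whose compositions do not cross

Fix integers $k\ge4$, $K\ge2$ and $n\ge(2K)^{50k^2}$. Over $\mathbb Z[t]$, put
$$U=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad V=\begin{pmatrix}1&0\\t^2&1\end{pmatrix},\qquad G_s=U^sV^s=\begin{pmatrix}1+s^2t^3&st\\st^2&1\end{pmatrix}\quad(1\le s\le K).$$
Evaluated at $t=\tau:=(2K)^{-8k}$, a matrix $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ acts by
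$$x\mapsto n\,\frac{a\xi+b}{c\xi+d},\qquad \xi=x/n.$$
Let $f_s$ be the map of $G_s$. We view it as going from a line $P$ to a line $Q$.

A *word* $w$ consists of a starting line and a sequence $(s_1,\dots,s_\ell)$. If it starts on $P$, its map $w(x)$ applies $f_{s_1},f_{s_2}^{-1},f_{s_3},\dots$ in turn. If it starts on $Q$, the exponents are negated. The word is *reduced* if consecutive letters differ.

**Lemma 4.**

*(a) On $[n/2,3n]$, each $f_s^{\pm1}$ is increasing, is $(1+1/k)$-Lipschitz, and moves points by at most $n/(20k)$.*

*(b) Let $w\ne w'$ be reduced words of length at most $k$, with the same starting line and the same parity of length. Then $|w(x)-w'(x)|>10k$ for all $x\in[n,2n]$.*

*Proof.* (a) The entries of $G_s^{\pm1}-I$ have absolute value at most $\eta=K\tau\le4^{-7k}$. For $\xi\in[1/2,3]$, the denominator $c\xi+d$ is within $4\eta$ of 1. So the derivative $(c\xi+d)^{-2}$ lies in $(0,1+10\eta]$, and the displacement is at most $20\eta n$.

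(b) Let $M,M'$ be the matrices of $w,w'$ over $\mathbb Z[t]$. We first show $M\neq M'$. Follow $w'$ by the reverse of $w$ and cancel equal adjacent letters. This leaves a nonempty reduced word $(r_1,\dots,r_{2m})$ with matrix $M^{-1}M'$. If it starts on $P$, that matrix is
$$V^{-r_{2m}}\,U^{r_{2m-1}-r_{2m}}\cdots V^{r_3-r_2}\,U^{r_1-r_2}\,V^{r_1},$$
an alternating product of nonzero powers of $U$ and $V$. A start on $Q$ also gives such a product.

When $t^3=4$, one diagonal matrix conjugates $U,V$ to $\begin{pmatrix}1&2\\0&1\end{pmatrix},\begin{pmatrix}1&0\\2&1\end{pmatrix}$. These freely generate a free group [San47], so $M\ne M'$.

Both $M$ and $M'$ have determinant 1 and equal $I$ at $t=0$, so they are not proportional either. Hence
$$F(\xi,t)=(a\xi+b)(c'\xi+d')-(a'\xi+b')(c\xi+d)$$
is a nonzero integer polynomial, of degree at most $6k$ in $t$.

In any product of $U^{\pm1}$ and $V^{\pm1}$, the exponents of $t$ modulo 3 are 0 on the diagonal, 1 in the upper right entry, and 2 in the lower left entry. So the coefficients of $\xi^0,\xi^1,\xi^2$ in $F$ involve exponents congruent to $1,0,2$, respectively. Consequently **the lowest power of $t$ in $F$ occurs in a single monomial** $z\,\xi^it^j$, where $z$ is a nonzero integer.

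Measure a polynomial by the sum of its absolute coefficients, and a matrix by its largest row sum. This norm is submultiplicative, and $G_s^{\pm1}$ has norm at most $2K^2$. So $F$ has norm at most $2(2K^2)^{2k}\le\tau^{-1/2}$. For $\xi\in[1,2]$,
$$|F(\xi,\tau)|\ge\tau^j-4\tau^{-1/2}\tau^{j+1}\ge\tau^{6k}/2.$$
Both denominators are within $2\tau^{3/4}$ of 1. Therefore
$$|w(x)-w'(x)|\ge n\tau^{6k}/4\ge(2K)^{2k^2}/4>10k.\qquad∎$$

### 3.2 The instances

Take two copies $P,Q$ of $[n,2n]$. Let $Z$ be the set of integers in $[1.4n,1.6n]$. An instance is specified by *breaks* $z_1,\dots,z_K\in Z\cup\{\bot\}$. A *walk* on the two copies uses three kinds of moves.

- A *slide* along one copy costs its length.
- A *jump of type $s$* goes in either direction between $x\in P$ and $f_s(x)\in Q$, and costs 1. It is forbidden if $z_s\ne\bot$ and $|x-z_s|\le k$.
- A *teleport* goes between any two points with coordinates outside $(1.1n,1.9n)$, and costs 1.

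Let $d(a,b)$ be the infimum of the costs of walks from $a$ to $b$, truncated at $k$. This is a metric. The input curves, also called $P$ and $Q$, are the integer points of the two copies in increasing order. Their edges have length at most 1.

Call a walk *short* if it costs less than $k$. We need three facts.

**(W1)** *A short walk containing a teleport avoids the coordinates $[1.2n,1.8n]$, so its validity does not depend on the breaks.* By Lemma 4(a), its slides and jumps together move the coordinate by less than $0.1n$.

**(W2)** *A short walk without teleports can be replaced, at no greater cost, by one whose word of jump types is reduced.* Two consecutive jumps of the same type, with a slide of length $\lambda<k$ between them, can be replaced by one slide of length at most $(1+1/k)\lambda\le\lambda+1$.

**(W3)** *Suppose a short walk without teleports starts at $a$, and let $w_i$ be the word of its first $i$ jumps. While it has made exactly $i$ jumps, it is within $3k$ of $w_i(a)$.* The slides have total length less than $k$, and later jumps amplify them by at most $(1+1/k)^k<3$. All points $w_i(a)$ stay in $[n/2,3n]$, so Lemma 4(a) applies.

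**Lemma 5.** *If some $z_s=\bot$, then $d_{dF}(P,Q)\le2$. Otherwise $d_{dF}(P,Q)=k$.*

*Proof.* Suppose $z_s=\bot$. For integers $x\in[1.05n,1.95n]$, visit the cells $(x,\lfloor f_s(x)\rfloor)$. The second coordinate increases by 0, 1 or 2 each time. When it increases by 2, insert $(x,\lfloor f_s(x)\rfloor+1)$. Each of these cells costs at most 2, by a jump and a slide. Extend the path to the two corners arbitrarily. The added cells cost at most 1, by teleports.

Now suppose that no break is $\bot$ and that some coupling costs less than $k$. By (W1)–(W3), each of its cells $(x,y)$ with $x\in Z$ has a short walk whose word $w$ is reduced, has odd length, and satisfies $|w(x)-y|\le3k$.

For consecutive cells $(x,y),(x',y')$ with words $w,w'$, the map $w'$ is 3-Lipschitz, so
$$|w(x)-w'(x)|\le3k+1+3k+3\le10k.$$
By Lemma 4(b), $w=w'$. Thus all these cells have the same word. Let $s$ be its first letter. At a cell with $x=z_s$, the walk slides less than $k$ and then makes a jump of type $s$. That jump is forbidden, a contradiction. ∎

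### 3.3 Counting queries

Let $A$ be the $K\times|Z|$ bit array with $A[s,z]=1$ exactly when $z_s=z$.

**Lemma 6.** *A distance query can be answered by probing at most $9k^2$ entries of $A$.*

*Proof.* Fix vertices $a,b$. By (W1) and (W2), we only need to know which short, reduced, teleport-free walks from $a$ to $b$ are allowed.

By (W3) and Lemma 4(b), all such walks in all instances have the same word $(s_1,\dots,s_\ell)$, with $\ell<k$. The $P$-end of the $i$th jump lies within $3k$ of a point $\xi_i\in\{w_{i-1}(a),w_i(a)\}$ that depends only on $a$ and $b$. Whether this jump is allowed depends only on the entries $A[s_i,z]$ with $|z-\xi_i|\le4k$. ∎

In the NO distribution, choose the $z_s$ independently and uniformly from $Z$. In the YES distribution, additionally set $z_{s^*}=\bot$ for a uniformly random $s^*$.

Consider a deterministic algorithm making at most $q$ probes, and run it on the NO distribution. A probe into a row with fewer than $|Z|/2$ earlier probes finds a new 1 with probability at most $2/|Z|$. At most $2q/|Z|$ rows receive $|Z|/2$ or more probes. So the expected number of ones found is at most $4q/|Z|$.

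The run on the corresponding YES instance differs only if the NO run finds the 1 in row $s^*$. This has probability at most $4q/(K|Z|)$. Averaging over the random bits, a randomized algorithm that distinguishes the two cases needs $q\ge K|Z|/12$. By Lemma 6, it needs $\Omega(Kn/k^2)$ distance queries.

Finally take $k=\lfloor2\alpha\rfloor+2\le4\alpha$ and $K=\lfloor n^{1/(50k^2)}/2\rfloor$. Our curves have $n+1$ vertices, and the size assumption in Theorem 1 ensures $K\ge2$. By Lemma 5 and (1), both Fréchet distances are at most 2 on YES instances and at least $k-1>2\alpha$ on NO instances. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Below factor 5 we can use translations, provided we hide a connection rather than a break.

Fix an integer $m$ with $\alpha(1+1/m)<5-1/m$, and let $L$ be a large integer. By Bose and Chowla [BC62], $[1,L/20000]$ contains a set $S_0$ of $\Omega(L^{1/3})$ integers in which a sum of three elements determines its summands as a multiset. Put $S=200S_0$.

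**The NO instance.** Take two real lines $P,Q$. The curves sample $[0,L]$ at spacing $1/m$, so they have $\Theta(L)$ vertices. Slides cost their length. Teleports of cost 1 join all points with coordinates outside $(0.1L,0.9L)$. Each type $s\in S$ has two *sheets* of two-way jumps of cost 1:

- The lower sheet joins $x\in P$ to $x+s\in Q$, for $x\le0.7L$.
- The upper sheet joins $x\in P$ to $x+s+20\in Q$, for $x\ge0.3L$.

Truncate the walk distance at 4 within a line and at 5 between the lines. This is a metric: it is the walk distance after adding moves of cost 4 within lines and cost 5 between them, since changing lines always costs at least 1.

Without teleports, a walk of cost less than 5 moves the coordinate by less than $0.05L$. So such a walk has no teleport if it meets $[0.2L,0.8L]$.

Suppose a coupling costs less than 5. Each of its cells $(x,y)$ with $x\in[0.2L,0.8L]$ has a walk with one or three jumps. Hence $y-x$ is within 4 of the signed sum of the jump offsets, which is a multiple of 20. This multiple cannot change between consecutive cells.

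Near $x=0.2L$ only lower sheets are available, so the multiple is $0\bmod200$. Near $x=0.8L$ only upper sheets are available, so it is $20\bmod200$. This contradiction shows $d_{dF}=5$.

**The YES instances.** Choose $s\in S$ and an integer $z\in[0.4L,0.6L]$. In the window $|x-z|\le100$, replace both sheets of type $s$ by the single sheet $x\mapsto x+s+\phi(x)$. Here $\phi$ is 0 up to $z$, rises linearly to 20 at $z+40$, and is constant afterwards.

Following the lower, new and upper sheets in turn gives a continuous increasing map of slope at most $3/2$. As in Lemma 5, $d_{dF}\le1+1/m$. There are $\Omega(L^{4/3})$ such modifications $(s,z)$.

**Claim.** *Each distance $d(a,b)$ is changed by only $O(1)$ modifications.*

*Proof.* Suppose $(s,z)$ changes it. Then one of the two instances has a walk from $a$ to $b$ that is cheaper than the distance in the other instance. This walk uses a type-$s$ jump in the window, so it has no teleport. By the truncation and parity, it has at most three jumps.

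Form the formal sum of its jump types, signed by direction. We show that $s$ has a nonzero coefficient. Otherwise the walk has exactly two type-$s$ jumps. They are consecutive and are separated by a slide of length $\lambda<3$. There are two cases.

- Both offsets lie in $\{s,s+20\}$. Replace $s$ by any other type in both jumps. Both sheets of that type are available there.
- One jump has its $P$-end in $(z,z+40)$ on the new sheet. The other has its $P$-end within 23 of that point, so it is also on the new sheet. Replace both jumps and the slide by one slide of length at most $3\lambda/2\le\lambda+2$.

Either way we obtain a walk of no greater cost that is valid in both instances, a contradiction.

The numerical value of the formal sum is a multiple of 200 within 64 of $b-a$, so $a$ and $b$ determine it. By the choice of $S_0$, it determines the formal sum. For example, $s_1-s_2+s_3=s_1'-s_2'+s_3'$ gives $\{s_1,s_3,s_2'\}=\{s_1',s_3',s_2\}$ as multisets. Shorter sums are handled by padding. So at most three types $s$ are possible.

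If the jump in the window is the first or last jump, then $a$, $b$ and $s$ locate it within $O(1)$. If it is the middle one of three, the first jump's type also has a nonzero coefficient, which leaves at most three locations up to $O(1)$. Hence there are $O(1)$ choices of $z$. ∎

Fix the random bits of a $q$-query algorithm. Only $O(q)$ modifications change its transcript from that on the NO instance. By (1) and the choice of $m$, an $\alpha$-approximation must distinguish the NO instance from a random modification. So $q=\Omega(L^{4/3})$. ∎

## 5. Proof of Theorem 3

Let $N=2n$, fix an integer $T\ge2$, and put $B=2^{\lceil(\log_2N)/T\rceil}$. In time and size bounds, constants may depend on $T$, and $\tilde O$ also hides polylogarithmic factors in $N$.

Like [HWZ26], we repeatedly improve a data structure for comparing substrings of one curve. Each round raises the approximation factor to the power $\operatorname{poly}(T)$. Sections 5.1 and 5.2 adapt the boundary representation of [AG95] and the surrogate technique of [CHZ25, HO26, HWZ26, Kat26].

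The new step is Lemma 10. It applies the previous structure only to a small, adaptively chosen fraction of the curve. As a result, $O(\log T)$ rounds suffice.

### 5.1 Tables

The *perimeter* of $X\times Y$ is $|X|+|Y|$. Its *entries* are the cells in the first row or column. Its *exits* are the cells in the last row or column. Order both sets by $j-i$.

A *$(\theta,\Theta)$-table* marks some exits and gives each entry an interval of exits. It *relates* the entry to the marked exits in that interval. We require two properties:

- It relates the endpoints of every $\theta$-path from an entry to an exit.
- For every related pair, it can *report* a $\Theta$-path joining them.

Tables can be transposed.

**Lemma 7 (assembly).** *Suppose we have $(\theta,\Theta)$-tables for a family of subrectangles of $X\times Y$, of total perimeter $S$. Suppose every entry-to-exit $\theta$-path splits into parts that each run from an entry to an exit of a member, with every part but the last followed by a cell outside that member. Then we can build a $(\theta,\Theta)$-table for $X\times Y$ in time $\tilde O(S+|X|+|Y|)$.*

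*A report traces two paths, each of which requests at most one report from each member it meets. The remaining work is $\tilde O(|X|+|Y|)$.*

Every partition into rectangles satisfies the hypothesis.

*Proof.* Turn each table into a directed graph, using a segment tree over its marked exits. Through one auxiliary node per cell, join each exit of a member to the entries at its successor cells outside that member. The resulting graph is acyclic and has size $\tilde O(S)$. It connects the endpoints of every entry-to-exit $\theta$-path, and each connection expands into a $\Theta$-path.

By dynamic programming, find for each entry $p$ of $X\times Y$ its first and last reachable exits $q_1,q_2$. Mark all exits reachable from some entry. Keep pointers for tracing these connections.

Let $q\in[q_1,q_2]$ be marked, say reachable from $p'$. The grid with its three step types is planar. So the path from $p'$ to $q$ shares a cell with the path from $p$ to $q_1$ if $p'\le p$, and with the path from $p$ to $q_2$ otherwise. Splicing at that cell gives a $\Theta$-path from $p$ to $q$. ∎

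**Lemma 8 (replacement).** *A coupling of $X$ with $X'$ of cost at most $e$, together with a $(\theta+e,\Theta)$-table for $X'\times Y$, yields a $(\theta,\Theta+e)$-table for $X\times Y$. Construction and reports have near-linear overhead.*

*Proof.* Let $i^-$ and $i^+$ be the first and last indices of $X'$ coupled with $i$. For $i\le i'$, the substrings $X[i,i']$ and $X'[i^-,i'^+]$ are coupled at cost at most $e$.

Relate $(i,j)$ to $(i',j')$ when $i\le i'$ and the given table relates $(i^-,j)$ to $(i'^+,j')$. Composition of couplings gives both table properties. The map on exits is monotone, and $i\le i'$ defines an interval of exits, so the relation has the required form. ∎

### 5.2 Indexes

An *$(a,b,\alpha)$-index* is a data structure that is given a curve $W$ with $|W|\le N$ and a threshold $\theta$. It answers online queries $(X,Y)$, where $X$ and $Y$ are substrings of $W$, with $(\theta,\alpha\theta)$-tables. Its total time, including setup, is
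$$\tilde O(B^a|W|+B^b\Sigma),$$
where $\Sigma$ is the total perimeter of the queries. Each report takes time $\tilde O(B^b(|X|+|Y|))$. The index is *strong* if $X$ may be any curve with $|X|\le N$.

A *level-$t$ block* of a curve, for $0\le t\le T$, is a substring with index range $[iB^t+1,(i+1)B^t]$. Every substring is a disjoint union of $O(B)$ blocks. A product of two blocks splits into squares of the smaller block's size. Hence:

$(*)$ Every query rectangle can be partitioned into products of equal-level blocks, of total perimeter $O(B(|X|+|Y|))$.

Assembling exact tables for all pairs of equal-level blocks, level by level, takes time $\tilde O(|W|^2)$. A path meets fewer than $2B$ child squares of a square. So the reporting time per unit of perimeter grows by only a constant factor per level. With $(*)$, this gives a **$(T,1,1)$-index**.

**Lemma 9.** *An $(a,b,\alpha)$-index yields a strong $(a,b+2,\beta)$-index with $\beta=(3\alpha)^{2T+2}$.*

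*Proof.* We use $O(T^2)$ copies of the given index. Put $c_0=1$ and $c_{t+1}=c_t+\alpha(c_t+1)$, so that $c_t\le(3\alpha)^t$.

**Step 1: paths from the first row.** We build a $(\theta,c_{T+1}\theta)$-table for $X^0\times Y$, where $X^0$ is a prefix of $X$ containing every row reached by a $\theta$-path from the first row. The index queries will have total perimeter $O(B(|X|+|Y|))$.

For the analysis, fix a $\theta$-path $\pi$ from the first row that reaches the furthest row $r^*$. Put $r^*=0$ if there is no such path.

In stage $t=0,\dots,T$, we process the level-$t$ blocks of $X$ in order. We try to couple each, at cost at most $c_t\theta$, with a substring of $Y$ called its *surrogate*. Each stage starts with a cursor $y=1$ and stops at its first failure.

In stage 0, advance the cursor to the first vertex at or after $y$ that is within $\theta$ of the current vertex of $X$. That vertex is the surrogate.

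In stage $t\ge1$, a block fails if one of its $B$ children has no surrogate. Otherwise let $Z$ be the concatenation of their surrogates, and proceed as follows.

1. Try windows of $Y$ starting at $y$, of lengths $|Z|,2|Z|,4|Z|,\dots$, truncated at the end of $Y$.
2. For each window, assemble a table for $Z$ against the window from $B$ index queries at threshold $(c_{t-1}+1)\theta$. Look for a related pair going from the first row to the last row.
3. At the first success, choose such a pair with the smallest final column $y'$. Its reported path, composed with the children's couplings, gives a surrogate of cost at most $c_t\theta$.
4. Move the cursor to $y'$, or to the end of the last unsuccessful window if that is larger.

The block fails if a window reaching the end of $Y$ is unsuccessful.

Every block within $[1,r^*]$ succeeds. Indeed, suppose $\pi$ crosses the block in columns $[p,p']$, and inductively $y\le p$. By the triangle inequality, every window containing $p'$ succeeds. Any successful window gives $y'\le p'$, and every unsuccessful window ends before $p'$. So the new cursor is at most $p'$, which maintains the induction. The same invariant holds in stage 0.

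The surrogates of one stage have total length at most $|X|+|Y|$. For a successful block, the nominal window lengths sum to $O(|Z|+\text{cursor advance})$. For the one failing block, they sum to $O(|Z|+|Y|)$. This gives the claimed perimeter.

Let $m_t$ be the number of successes in stage $t$, and put $r=\min_t((m_t+1)B^t-1)$. Then $r\ge r^*$, and $X^0=X[1,r]$ is a union of $O(B)$ blocks that have surrogates. Query each of these surrogates against $Y$ at threshold $(c_T+1)\theta$. Lemmas 7 and 8 give the table.

The mirror-image procedure handles paths that end in the last row.

**Step 2: all paths.** Put $\theta_j=3^j\theta$ and $W_0=W$. Obtain $W_{j+1}$ from $W_j$ by keeping the first vertex, and then each vertex at distance more than $2\theta_j$ from the last one kept.

Start with $Y_0=Y$. Map each vertex of $Y_j$ to the last kept vertex at or before it. This gives a substring $Y_{j+1}$ of $W_{j+1}$, coupled with $Y_j$ at cost at most $2\theta_j$. So $Y$ is coupled with $Y_j$ at cost at most $\theta_j-\theta$.

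Choose the first $j$ with $|Y_j|\le4B$ or $|Y_{j+1}|\ge|Y_j|/B$. Then $j<T$. By Lemma 8, it suffices to treat $X\times Y_j$ at threshold $\theta_j$. If $|Y_j|\le4B$, assemble single-cell tables.

Otherwise cut $X$ into strips of $h=|Y_{j+1}|-2\ge|Y_j|/(2B)$ rows, the last possibly shorter. The curve $Y_j$ contains at least $h+1$ kept vertices. Two consecutive kept vertices cannot both be within $\theta_j$ of one point. So no $\theta_j$-path crosses all columns within one strip.

Therefore the part of an entry-to-exit $\theta_j$-path in any strip starts in the strip's first row or ends in its last row. Apply Step 1 and its mirror image to every strip, and assemble the results.

There are at most $1+2B|X|/|Y_j|$ strips, so the total query perimeter is $O(B^2(|X|+|Y|))$. The reported paths cost at most $(c_{T+1}+1)3^T\theta\le\beta\theta$. A report invokes each underlying index table $O(1)$ times, which gives the reporting bound. ∎

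### 5.3 Cutting the setup exponent by a constant fraction

**Lemma 10.** *Suppose there is an $(a,b,\alpha)$-index with $r:=\lfloor(a-b)/4\rfloor\ge1$. Then there is a $(b+5+3r,\ b+5,\ (7\beta)^T)$-index, where $\beta=(3\alpha)^{2T+2}$.*

*Proof.* Put $w=|W|$, $\kappa=B^r$ and $\Theta_t=(7\beta)^t\theta$. We define a memoized procedure $\mathrm{Table}(u,v)$ that returns a $(\theta,\Theta_t)$-table for level-$t$ blocks $u,v$ of $W$. Queries are then answered by $(*)$ and Lemma 7.

During the computation, some substrings of $W$ become *level-$t$ hosts*. Each receives its own strong index from Lemma 9, at threshold $4\Theta_t$. A level-$t$ block is *covered* once we have coupled it, at cost at most $3\Theta_t$, with a concatenation of at most three substrings of level-$t$ hosts. Each of these substrings will have length at most $B^{t+1}$. Initially there are no hosts and no covered blocks.

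**Computing a table.** At level 0, make one distance query. For blocks $u,v$ at level $t+1$, make a *row pass* through the children $u_1,\dots,u_B$ of $u$, in order.

- If $u_i$ is covered, query its host substrings against $v$. Lemmas 7 and 8 give a table for $u_i\times v$ whose paths cost at most $4\beta\Theta_t+3\Theta_t\le\Theta_{t+1}$.
- Otherwise, call $\mathrm{Table}(u_i,v_j)$ for every child $v_j$ of $v$, and assemble a $(\theta,\Theta_t)$-table for $u_i\times v$.
  - If it relates no first-row cell to a last-row cell, end the pass.
  - If it does, report one such path. This couples $u_i$ with a substring of $v$ at cost at most $\Theta_t$. Record it as a *sighting* of $u_i$ in $v$, unless one is already recorded.

If the pass ends at $u_i$, no $\theta$-path crosses that strip. So the tables obtained account for all $\theta$-paths starting in the first row of $u\times v$. A symmetric *column pass* accounts for those starting in the first column. Assemble the covered strips and the child squares from both passes to obtain $\mathrm{Table}(u,v)$.

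**Covering blocks.** Consider a sighting of a level-$t$ block, occupying an interval $D$ of $W$. Its *class* is the power of two $g$ with $g\le|D|<2g$.

Divide $W$ into grid intervals of length $h=\max(1,g/\kappa)$. The *key* of the sighting is the union of the grid intervals contained in $D$. It is nonempty. The rest of $D$ consists of at most two *remainders*, each shorter than $B^{t+1}/\kappa$. For given $t$ and $g$, the number of possible keys is at most
$$(w/h)(2g/h)\le2\kappa^2w/g.\tag{2}$$

Keys are tracked separately for each pair $(t,g)$. A key is *registered* once we have stored a coupling of it with a substring of a level-$t$ host, of cost at most $2\Theta_t$.

As soon as an uncovered block has $\kappa^3$ sightings of one class, we cover it as follows. These sightings lie in different blocks $v$, so their keys are distinct.

1. If none of the keys is registered, make the first sighting's interval a host. Each of the sightings is coupled with this host, through the block, at cost at most $2\Theta_t$. Restrict these couplings to the keys, and register all $\kappa^3$ keys.
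2. Choose one of the sightings whose key is registered. Make its nonempty remainders hosts, and replace its key by the stored host substring. The resulting curve is coupled with the block at cost at most $3\Theta_t$.

This takes time $\tilde O(B^{t+1})$ per sighting. All cost bounds at level $t+1$ use only level-$t$ tables, so correctness follows by induction on $t$.

**Total length of the hosts.** For each $(t,g)$, step 1 creates at most $2w/(g\kappa)$ hosts, by (2). Each is shorter than $2g$. Step 2 runs at most once per block, so it contributes length at most $(w/B^t)\cdot2B^{t+1}/\kappa$ per level.

The hosts therefore have total length $\tilde O(Bw/\kappa)$. The setup terms of their indexes sum to $\tilde O(B^{a+1-r}w)$.

**Number of tables.** Let $E_t$ be the number of level-$t$ tables computed. Let $R_t$ be the number requested directly by queries, so that $\sum_tR_tB^t=O(B\Sigma)$ by $(*)$.

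An uncovered strip makes $B$ recursive calls. It then either ends its pass or finds a sighting. A given child and a given $v$ meet in at most two passes. A block collects at most $\kappa^3(1+\log_2N)$ sightings before it is covered. Hence
$$E_t\le R_t+2B\,E_{t+1}+2B\kappa^3(1+\log_2N)\,w/B^t.$$
Multiplying by $B^t$ and iterating over the levels gives
$$\sum_tE_tB^t=\tilde O(B\Sigma+B\kappa^3w).\tag{3}$$

**Time.** A path through a level-$t$ square meets fewer than $2B$ child squares and at most $2B$ covered strips. A report from a covered strip takes time $\tilde O(B^{b+2}B^t)$. By induction, a report from a level-$t$ table takes time $\tilde O(B^{b+3}B^t)$, with only a constant factor lost per level. By $(*)$, reports for queries meet the required bound.

Excluding recursive calls and host setup, computing one level-$t$ table takes time $\tilde O(B^{b+4}B^t)$. This includes its host queries and the reports for up to $2B$ sightings. By (3), the total time is
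$$\tilde O\big(B^{a+1-r}w+B^{b+5+3r}w+B^{b+5}\Sigma\big).$$
Since $a\le b+4r+3$, the second term dominates the first. ∎

### 5.4 Completing the proof

Start with the $(T,1,1)$-index, and apply Lemma 10 while $a-b\ge4$. Each round multiplies $a-b$ by at most $3/4$, adds 5 to $b$, and multiplies $\log(3\alpha)$ by $O(T^2)$.

After $O(\log T)$ rounds we have $a,b=O(\log T)$ and an approximation factor $A$ with $\log A\le T^{O(\log T)}$. The constants in these bounds are absolute.

Apply this index to the concatenation of $P$ and $Q$, and query $(P,Q)$. Write $D=d_{dF}(P,Q)$. For any $\theta\ge0$, we either obtain a coupling of cost at most $A\theta$ or learn that $D>\theta$. This test takes time $\tilde O(N^{1+O(\log T)/T})$.

It remains to choose $O(\log N)$ thresholds. Binary search in the sorted set consisting of $0$, the edge lengths of both curves, and $\infty$. This gives consecutive values $e<e'$ such that $D\ge e$, and either $e'=\infty$ or we hold a coupling of cost at most $Ae'$. If $e'\le3D$, that coupling costs at most $3AD$.

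Otherwise $e'>2D+e$. Call an edge *long* if its length is at least $e'$. All other edges have length at most $e$. By the triangle inequality, an optimal coupling crosses a long edge of one curve only while crossing a long edge of the other.

Cutting both curves at their long edges therefore gives equally many pieces, and the first vertices of corresponding pieces are coupled. Let $G$ be the maximum of $e$ and the distances between these first vertices. Then $G\le D\le(N+1)G$. One of the thresholds $2^iG$, for $0\le i\le\lceil\log_2(N+1)\rceil$, lies in $[D,2D]$.

We run these extra tests whenever the numbers of pieces agree, and return the cheapest coupling found overall. Its cost is at most $3AD$.

Finally choose $T=\lceil C\varepsilon^{-1}\log(2/\varepsilon)\rceil$ for a sufficiently large absolute constant $C$. The running time is $O(n^{1+\varepsilon})$, and $3A\le\exp\exp O(\log^2(2/\varepsilon))$. ∎
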